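\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{proposition}{Proposition}
\def\Z{\mathbb{Z}}
\def\P{\mathcal{P}}
\def\Sch{\mathcal{S}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\red}{red}

\title{\textbf{Torus knot homology and refined counts\\ of generalized Schr\"oder paths}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the full three-variable colored superpolynomials of any torus knot determine, and are determined by, a count of generalized Schr\"oder paths. Sto\v si\'c and Su\l kowski predicted that, once one grading is forgotten, these superpolynomials count paths under a line of rational slope by area and by diagonal steps. We prove this prediction for all slopes. We also restore the forgotten grading, which we identify with a new statistic, the reduced area of a path. As a consequence we obtain a path model for the colored HOMFLY-PT polynomials themselves. The proof is combinatorial and rests on conjugating sums of paths by a quantum dilogarithm.
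\end{abstract}

\section{Introduction}

The coefficients of a superpolynomial are dimensions of homology groups. One therefore hopes to find objects that they count, with one statistic for each grading. In this work we show that a natural quotient of generating series of colored superpolynomials of a torus knot counts lattice paths, and we identify the statistics for all three gradings.

The paths in question are generalized Schr\"oder paths. They consist of horizontal, vertical and diagonal steps and stay weakly below the line $y=\frac mn x$. Sto\v si\'c and Su\l kowski \cite{SS} collected the $S^r$-colored superpolynomials of the $(m,n)$ torus knot into a series $Z(x)$ and set one variable to $1$. They asserted that $Z(q^2x)/Z(x)$ then counts such paths by area and by diagonal steps \cite[Proposition 2]{SS}. They supported this by examples, and listed a proof and an extension to the refined case among their open problems. Their specialization discards a grading, and it is not the one that gives HOMFLY-PT polynomials.

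We solve both problems. For all coprime $m<n$, and with no specialization, we prove that
\[
\frac{Z(q^2x)}{Z(x)}=\sum_{\pi}a^{2\diag(\pi)}\,q^{2\area(\zeta\pi)}\,t^{\red(\pi)}\,x^{\mathrm{size}(\pi)} .
\]
Here $\zeta$ is the sweep map, which permutes the paths of each size. The reduced area $\red(\pi)$ is the number of squares between $\pi$ and the line, minus the number of full periods spanned by the parts of $\pi$ beyond each parallel line. Setting $t=1$ proves the prediction of \cite{SS}, while $t=q^{-2}$ gives the colored HOMFLY-PT polynomials.

The earlier results known to us do not involve $t$. The relation to paths goes back to Panfil, Sto\v si\'c and Su\l kowski \cite{PSS}, who considered extremal invariants and the unknot. Ji, Tang and Yang \cite{JTY} proved the prediction for $m=1$, that is for framed unknots. In proving the Rogers--Ramanujan identities conjectured in \cite{HJO}, Huang, Lau and Ono \cite{HLO} established a $q$-difference equation whose coefficients count rational Dyck paths by area. This is essentially the case $a=0$, $t=1$ of our formula. The rational shuffle theorem \cite{Mellit} gives a different two-variable count of the same paths, in which the ordinary area, quadratic in the size, takes the place of $\red$. The reduced area is at most linear in the size.

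Several of our tools are borrowed. The homology is computed by the recursion of Hogancamp and Mellit \cite{HM}, which we unfold following Gorsky, Mazin and Vazirani \cite{GMV}. Deriving $q$-commutation relations by exchanging parts of paths is standard for quantum matrices \cite{Casteels,DK}, and Kim and Oh \cite{KO} use involutions on tuples of periodic paths for torus links. Conjugation by a quantum dilogarithm is familiar from cluster theory \cite{FG}. What is new is the statistic $\red$, the formula above, and the way in which repeated conjugation produces all Schr\"oder paths.

We do not construct quivers, so our results apply to the quiver formulation in \cite{SS} only for quivers that reproduce $Z(x)$. Other knots and other framings remain to be explored.

The paper is organized as follows. Section \ref{sec-review} recalls the two results that we use without proof, and section \ref{sec-results} states our results. In section \ref{sec-loops} we express superpolynomials through an algebra of steps, and in section \ref{sec-proof} we prove the main formula. Section \ref{sec-examples} contains examples.

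\section{Knot homologies and the sweep map}\label{sec-review}

Throughout, $1\le m<n$ are coprime, and
\[
\nu=m+n,\qquad Q=q^2,\qquad b=a^2q^{-1},\qquad (z;Q)_r=\prod_{i=0}^{r-1}(1-zQ^i).
\]

\subsection{Colored superpolynomials of torus knots}

Let $\mathbf v,\mathbf w$ be binary words, each containing $l$ ones. Hogancamp and Mellit \cite{HM} define series $p(\mathbf v,\mathbf w)$ that satisfy $p(\emptyset,\emptyset)=1$ and
\begin{equation}\label{HM}
\begin{aligned}
p(\mathbf v1,\mathbf w1)&=(Q^l+b)\,p(\mathbf v,\mathbf w),\\
p(\mathbf v0,\mathbf w0)&=Q^{-l}\big(p(1\mathbf v,1\mathbf w)+t\,p(0\mathbf v,0\mathbf w)\big).
\end{aligned}
\end{equation}
Whenever both arguments contain equally many ones, they also satisfy
\begin{equation}\label{HM2}
p(\mathbf v0,\mathbf w1)=p(\mathbf v,1\mathbf w),\qquad p(\mathbf v1,\mathbf w0)=p(1\mathbf v,\mathbf w).
\end{equation}
Their variables $(a,q,t)$ are our $(b,t,Q)$. They show that the $S^r$-colored triply graded homology of the positive torus knot $T_{m,n}$ has Poincar\'e series
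\begin{equation}\label{Hr}
H_r=\frac{p_r}{\prod_{i=1}^r(1-tQ^{1-i})},\qquad p_r=p(1^r0^{rm-r},1^r0^{rn-r}).
\end{equation}
Dividing by the value for the unknot gives the reduced superpolynomial
\[
\P_r=p_r\Big/\prod_{i=1}^r(Q^{i-1}+b).
\]

In \cite{SS} superpolynomials are described as the $t_r=1$ specialization of the conjectural quadruply-graded homology of \cite{GGS}. We take (\ref{Hr}) as their definition. If $(\mathsf a,\mathsf q,\mathsf t_c)$ are the homological variables of \cite{SS}, the dictionary is
\begin{equation}\label{dict}
b=\mathsf a^2\mathsf t_c,\qquad t=\mathsf q^2,\qquad Q=(\mathsf q\,\mathsf t_c)^{-2},
\end{equation}
and an overall monomial is omitted. In section \ref{ssec-23} we check this dictionary for the trefoil in all colors.

\subsection{Generalized Schr\"oder paths and the sweep map}

We use the steps $E=(1,0)$, $D=(1,1)$ and $N=(0,1)$. The lattice point $(i,j)$ has \emph{level} $mi-nj$ and \emph{time} $i+j$. The three steps change the level by $m$, $m-n$ and $-n$, so only $E$ raises it. We note that
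\begin{equation}\label{cong}
\text{level}\equiv m\cdot\text{time}\pmod\nu ,\qquad \gcd(m,\nu)=1 .
\end{equation}
The \emph{length} of a path is the time that it takes. In particular $D$ has length $2$.

Let $\Sch_k$ be the set of paths from $(0,0)$ to $(kn,km)$ whose vertices have non-negative levels. We call $k$ the size, and paths of size $1$ \emph{basic}. We write $\diag(\pi)$ for the number of steps $D$, and $\area(\pi)$ for the area between $\pi$ and the line $y=\frac mnx$. For any sequence of steps put
\[
A(e_1e_2\cdots)=\sum_{i<j}\det(e_i,e_j).
\]
The shoelace formula gives $A(\pi)=2\area(\pi)$ for $\pi\in\Sch_k$.

The \emph{sweep map} $\zeta$ \cite{ALW} sorts the steps of a path by increasing starting level. Steps with equal starting levels are listed in reverse order of appearance.

Thomas and Williams \cite{TW} proved the following. Fix a multiset of integers with sum zero, and consider its arrangements with non-negative partial sums. Sort the letters by decreasing value of the partial sum that ends with them, breaking ties from right to left. Then this map is a bijection of the set of such arrangements. Conjugating it by the operation that reverses and negates a word gives our $\zeta$. Hence \emph{$\zeta$ is a bijection of $\Sch_k$ that preserves $\diag$.}

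\section{Lattice paths from superpolynomials}\label{sec-results}

\subsection{Reduced area}

For $\pi\in\Sch_k$ let $\bx(\pi)$ be the sum of $\lfloor h/n\rfloor$ over all steps $E$ and $D$, where $h$ is the starting level of the step. This is the number of whole unit squares between the line and the path, after each $D$ is replaced by $EN$.

For $s\ge1$, an \emph{$s$-run} of $\pi$ is a maximal subpath, possibly a single vertex, whose vertices all have level at least $s$. A run $\gamma$ of length $\ell$ has \emph{winding number} $\omega(\gamma)=\lfloor\ell/\nu\rfloor$. It is \emph{short} if $\omega(\gamma)=0$. We define
\begin{equation}\label{red}
W_s(\pi)=\sum_{s\text{-runs }\gamma}\omega(\gamma),\qquad \wind(\pi)=\sum_{s\ge1}W_s(\pi),\qquad \red(\pi)=\bx(\pi)-\wind(\pi).
\end{equation}

For example, take $(m,n)=(2,3)$ and $\pi=EEENEENNEN$. Its vertices have levels $0,2,4,6,3,5,7,4,1,3,0$, and $\bx(\pi)=3$. The longest $s$-runs for $s=1,2,3$ have lengths $8,6,5$, and all other runs are short. Thus $\wind(\pi)=3$ and $\red(\pi)=0$.

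\subsection{Generalized Schr\"oder paths from triply graded homology}

Consider the generating series of superpolynomials in framing $mn$,
\begin{equation}\label{Z}
Z(x)=\sum_{r\ge0}(-1)^r\frac{q^{mnr^2}\,p_r}{(q^2;q^2)_r}\,x^r
=\sum_{r\ge0}(-1)^r\frac{\prod_{i=1}^r(a^2+q^{2i-1})}{(q^2;q^2)_r}\,q^{mnr^2}\,\P_r\,\Big(\frac xq\Big)^r .
\end{equation}
Our main result is the following.

\begin{proposition}\label{main}
For all coprime $1\le m<n$,
\begin{equation}\label{main-eq}
\frac{Z(q^2x)}{Z(x)}=y(x,a,q,t):=\sum_{k\ge0}x^k\sum_{\pi\in\Sch_k}a^{2\diag(\pi)}\,q^{2\area(\zeta\pi)}\,t^{\red(\pi)} .
\end{equation}
\end{proposition}

Since $\zeta$ is a bijection, the weight of a path may equally be taken to be $a^{2\diag(\pi)}q^{2\area(\pi)}t^{\red(\zeta^{-1}\pi)}$. Denote by $Z_r$ and $y_k$ the coefficients of the two series. Then (\ref{main-eq}) reads
\[
(Q^r-1)Z_r=\sum_{k=1}^r y_kZ_{r-k}.
\]
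Hence the paths of size at most $r$ determine the $S^r$-colored superpolynomial.

\subsection{Specializations}

By (\ref{dict}), the specialization $\mathsf q=1$, $\mathsf t_c=q^{-1}$ of \cite{SS} is $t=1$. There $Z(qx)$ becomes their series $\bar P(x,a,q)$. Proposition \ref{main} and the bijectivity of $\zeta$ therefore prove their prediction.

\begin{proposition}\label{SSconj}
For all coprime $1\le m<n$,
\[
\frac{\bar P(qx,a,q)}{\bar P(q^{-1}x,a,q)}=\sum_{k\ge0}x^k\sum_{\pi\in\Sch_k}a^{2\diag(\pi)}q^{2\area(\pi)} .
\]
\end{proposition}

The Euler characteristic of the homology is obtained at $t=q^{-2}$. There $H_r$ is the unreduced colored HOMFLY-PT polynomial, in the normalization of \cite{HM}, and (\ref{Hr}) gives $H_r=(-1)^rq^{r(r+1)}p_r/(q^2;q^2)_r$. We obtain a direct relation between these polynomials and paths.

\begin{proposition}\label{homfly}
Let $\Psi(x)=\sum_r q^{mnr^2-r(r+1)}H_r|_{t=q^{-2}}\,x^r$. Then
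\[
\frac{\Psi(q^2x)}{\Psi(x)}=\sum_{k\ge0}x^k\sum_{\pi\in\Sch_k}a^{2\diag(\pi)}q^{2(\area(\zeta\pi)-\red(\pi))}.
\]
\end{proposition}

Finally, in the classical limit $q\to1$ the sweep map drops out of (\ref{main-eq}). The quotient then counts paths simply by diagonal steps and reduced area.

\section{Superpolynomials from loops}\label{sec-loops}

\subsection{An algebra of steps}

Consider the algebra over $\mathbb Q(a,q,t)$ generated by $E_h,D_h,N_h$ for $h\ge0$. Generators with different indices commute, and
\begin{equation}\label{rel}
N_hE_h=Q\,E_hN_h,\qquad N_hD_h=Q\,D_hN_h,\qquad D_hE_h=Q\,E_hD_h .
\end{equation}
We say that $N$ is \emph{lower} than $D$, and $D$ lower than $E$. Thus $ef=Qfe$ whenever $e$ and $f$ have the same index and $e$ is lower.

We identify a path with the ordered product of its steps, each indexed by its starting level. The definitions of $\zeta$, $\diag$ and $\bx$ make sense for any word $X$ in the generators, and we put
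\[
\langle X\rangle=a^{2\diag(X)}\,t^{\bx(X)}\,q^{A(\zeta X)} .
\]
Exchanging adjacent letters with different indices does not change $\zeta X$. Exchanging adjacent letters with the same index exchanges two adjacent steps of $\zeta X$, and $\det(E,N)=\det(D,N)=\det(E,D)=1$. Hence $\langle\cdot\rangle$ respects the relations and defines a linear functional on the algebra. We extend it to power series in $x$.

A \emph{loop at level $s$} is a path of length $\nu$ from level $s$ to level $s$ that never goes below level $s$. Let $L_s$ be the sum of these loops, so that $L_0$ is the sum of basic paths. We introduce the quantum dilogarithm
\begin{equation}\label{Phi}
\Phi_s=(xt^{-s}L_s;Q)_\infty=\sum_{r\ge0}c_r\,(xt^{-s}L_s)^r,\qquad c_r=\frac{(-1)^rQ^{\binom r2}}{(Q;Q)_r}.
\end{equation}
We will use $(Q^r-1)c_r=Q^{r-1}c_{r-1}$, or equivalently $(Qz;Q)_\infty=(z;Q)_\infty(1-z)^{-1}$.

\begin{proposition}\label{trace}
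For every $X$ and every $s\ge0$ we have $\langle\Phi_sX\rangle=\langle X\Phi_{s+1}\rangle$.
\end{proposition}

\begin{proof}
Let $X$ be a word and $U$ a product of $r$ loops at level $s$. Let $U'$ be $U$ with all indices raised by one. Write $X_h$ and $U_h$ for the steps of $X$ and $U$ with index $h$, in reverse order. Then both $\zeta(UX)$ and $\zeta(XU')$ equal $X_0U_0X_1U_1\cdots$.

A loop has one step $E$ or $D$ in each of $n$ consecutive columns, so the starting levels of these steps cover each residue modulo $n$ once. Hence $\bx(U')=\bx(U)+r$, and $\langle UX\rangle=t^{-r}\langle XU'\rangle$. Summing over $U$ gives the claim.
\end{proof}

\subsection{Powers of $L_0$}

The next statement is the solution of the recursion by invariant subsets \cite{GMV}, rewritten in terms of the sweep map. We give a proof in order to fix all normalizations.

\begin{proposition}\label{loops}
We have $\langle L_0^r\rangle=q^{mnr^2}Q^{-\binom r2}p_r$. Consequently $\langle\Phi_0\rangle=Z(x)$.
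\end{proposition}

\begin{proof}
Let $r\ge1$, $M=rm$ and $K=rn$. A term of $L_0^r$ is a product $\pi_1\cdots\pi_r$ of basic paths. Give a point of level $h$ in the plane of $\pi_i$ the \emph{refined level} $rh+r-i$. The steps then start at distinct refined levels, and $\zeta$ sorts them by refined level.

\emph{Invariant subsets.} Suppose first that there are no diagonal steps. Extend each $\pi_i$ periodically, and let $\Delta$ consist of the refined levels of the points on or to the right of these paths. This is a bijection onto the subsets $\Delta\subset\Z_{\ge0}$ that contain $0,\dots,r-1$ and are closed under adding $M$ and $K$. We have $\bx=|\Z_{\ge0}\setminus\Delta|$. The steps $E$ start at the elements of $\mathcal E$, and the steps $N$ end at the elements of $\mathcal N$, where
\[
\mathcal E=\{H\in\Delta: H-K\notin\Delta\},\qquad \mathcal N=\{H\in\Delta:H-M\notin\Delta\}.
\]
Call $c\in\Z$ \emph{free} if $c-M,c-K\notin\Delta$. Call it a \emph{peak} if $c-M\in\mathcal E$ and $c-K\in\mathcal N$. The peaks are the corners $EN$ of the paths. Let $l(c)$ be the number of elements of $\mathcal E$ strictly between $c-M$ and $c$.

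\emph{The recursion.} Given $c$, read $H=c-1,\dots,c-M$, and write $1$ if $H\in\mathcal E$, $0$ if $H\notin\Delta$, and nothing otherwise. This gives a word $\mathbf v$. Define $\mathbf w$ likewise, using $H=c-1,\dots,c-K$ and $\mathcal N$. For $c=r$ these are the words in (\ref{Hr}), and for large $c$ they are empty.

Now pass from $c$ to $c+1$. If $c-M-K\in\Delta$, neither word changes. Otherwise their last letters record $c-M$ and $c-K$, and they change exactly as in (\ref{HM}) and (\ref{HM2}). The ending $(1,1)$ occurs at a peak. The ending $(0,0)$ occurs at a free $c$, and the two terms correspond to $c\in\Delta$ and $c\notin\Delta$. In both of these cases $l=l(c)$. Therefore
\begin{equation}\label{unfold}
p_r=\sum_\Delta t^{\bx}\prod_{\text{free }c\ge r}Q^{-l(c)}\prod_{\text{peaks }c}(Q^{l(c)}+b).
\end{equation}

\emph{The power of $Q$.} Let $I$ be the number of pairs formed by a step $N$ and a step $E$ in which $N$ starts at the smaller refined level. We claim that
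\begin{equation}\label{inv}
\sum_{\text{free }c}l(c)-\sum_{\text{peaks }c}l(c)=I .
\end{equation}
Write $[\,\cdot\,]$ for the indicator of a condition. In each of the five cases above,
\[
[c\text{ is free}]-[c\text{ is a peak}]=[c-M\notin\Delta]-[c-K\in\mathcal N].
\]
So the left side of (\ref{inv}) equals
\[
\sum_{H\in\mathcal E}\ \sum_{0<j<M}\Big([H-j\notin\Delta]-[\text{a step $N$ starts at }H+j]\Big).
\]
Let $H_\rho$ be the element of $\mathcal E$ with residue $\rho$ modulo $K$. For fixed $j$, both $\sum_{H\in\mathcal E}[H-j\notin\Delta]$ and $\sum_{H\in\mathcal E}[H+j-K\in\Delta]$ count the residues $\rho$ with $H_{\rho+j}-H_\rho<j$. We may thus replace the first indicator by $[H+j-K\in\Delta]$.

Its sum over $j$ is $|\Delta\cap[H-K,H-K+M)|$. This is the number of elements of $\mathcal N$ below $H-K+M$, that is, the number of steps $N$ starting below $H+M$. Subtracting the second indicator leaves the steps $N$ starting below $H$, which proves (\ref{inv}).

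We have $l(c)=0$ for $c<0$, and the integers $0\le c<r$ are free with $l(c)=c$. Hence (\ref{unfold}) becomes
\begin{equation}\label{pr}
p_r=Q^{\binom r2}\sum_\Delta t^{\bx}\,Q^{-I}\prod_{\text{peaks }c}\big(1+bQ^{-l(c)}\big).
\end{equation}

\emph{Diagonal steps.} The sorted word of a term without diagonal steps has $A=MK-2I$. All other terms of $L_0^r$ arise uniquely by replacing some corners $EN$ by $D$, which preserves $\bx$. Consider such a replacement at a peak $c$. In the sorted word, the step $N$ moves from position $c$ to just after the step $E$ at position $c-M$, and then merges with it. On the way it passes $l(c)$ steps $E$ or $D$, regardless of the other replacements. So $A$ drops by $2l(c)+1$, and the weight is multiplied by $a^2q^{-2l(c)-1}=bQ^{-l(c)}$. Comparison with (\ref{pr}) completes the proof.
\end{proof}

\section{Lattice paths from loops}\label{sec-proof}

\subsection{Exchange relations}

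Fix $s\ge1$ and write $L=L_s$. We call lattice points of level $s$ \emph{boundary points}; they occur at time intervals $\nu$.

A \emph{chord} is a path that starts at a level $i$ with $s\le i<s+m$, and whose last vertex is its only vertex below level $s$. Its last step, the \emph{exit step}, starts at a level $j$ with $s\le j<s+n$. The rest of the chord is its run, and the chord inherits the winding number of this run. Every $s$-run of a Schr\"oder path forms a chord together with the next step. The \emph{type} of a chord consists of $i$ and the exit step with its index $j$.

For a fixed type we define four sums:
\begin{itemize}
\item $S$ is the sum of short chords of this type;
\item $S^\circ$ is the sum of those terms of $S$ that avoid level $s$;
\item $\alpha$ is the sum of paths of length less than $\nu$ from level $i$ to level $s$ that never go below level $s$;
\item $\beta$ is the sum of short chords that start at level $s$ and have the given exit step.
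\end{itemize}
By (\ref{cong}), the paths in $\alpha$ have a common length $\ell_\alpha$, and the runs in $\beta$ have a common length $\ell_\beta$. Put $\varepsilon=\lfloor(\ell_\alpha+\ell_\beta)/\nu\rfloor\in\{0,1\}$. Cutting a short chord at its visit to level $s$ shows that
\begin{equation}\label{S}
S=S^\circ+(1-\varepsilon)\,\alpha\beta .
\end{equation}

\begin{proposition}\label{exchange}
For every type,
\[
\alpha L=L\alpha,\qquad \beta L=Q\,L\beta,\qquad S^\circ L-LS^\circ=\varepsilon\,(Q-1)\,\alpha\beta .
\]
\end{proposition}

\begin{proof}
We regard a path as the graph of its level as a function of time, and we extend loops periodically. Distinct steps meet only at their endpoints. Hence one path can pass from below to above another only through a common vertex, which we call a \emph{contact}.

In each path considered here, the steps start within a time window shorter than $\nu$, and so they have distinct indices. A product of two such paths thus depends only on the steps used and on the order of the two steps at each contact. Suppose that we exchange portions of the two paths and also reverse the order of the factors. Then a contact whose outgoing steps were exchanged contributes no factor. Any other contact contributes the factor prescribed by (\ref{rel}).

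\emph{The first relation.} Place a term $\alpha_0$ of $\alpha$ and a loop $\lambda$ so that they end at the same boundary point. Exchange their portions after the first contact. This is an involution $(\alpha_0,\lambda)\mapsto(\alpha_0',\lambda')$, and $\alpha_0\lambda=\lambda'\alpha_0'$.

\emph{The second relation.} Place a term $\beta_0$ of $\beta$ and a loop $\lambda$ so that they start at the same boundary point. Exchange their portions before the last contact $z$; this is again an involution. Since $\beta_0$ ends below level $s$, it leaves $z$ by the lower step. Hence $\beta_0\lambda=Q\lambda'\beta_0'$.

\emph{The third relation for $\varepsilon=0$.} Let $\gamma$ be a term of $S^\circ$ and $\lambda$ a loop. The time span of the run of $\gamma$ contains the time of exactly one boundary point $P$. At that time $\gamma$ is strictly above $\lambda$. If we prolong $\gamma$ backwards by a step $E$, it begins and ends below $\lambda$. There are therefore contacts on both sides of $P$.

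Let $z_1,z_2$ be the first and last contacts before $P$, and $z_3,z_4$ the first and last contacts after $P$. Exchange the portions from $z_1$ to $z_2$ and from $z_3$ to $z_4$. Since $\gamma$ is short, these portions do not overlap modulo the period, and they contain no boundary point. We obtain an involution on pairs $(\gamma,\lambda)$. The steps are exchanged at all contacts except $z_2$ and $z_4$. The loop takes the lower step at $z_2$, and the chord takes it at $z_4$. The two factors cancel, so $\gamma\lambda=\lambda'\gamma'$.

\emph{The third relation for $\varepsilon=1$.} Now the run of a short chord $\gamma$ lies strictly between the times of two consecutive boundary points $P^-$ and $P^+$. Let the loops go from $P^-$ to $P^+$. Let the terms $\alpha_0$ of $\alpha$ end at $P^+$, and let the terms $\beta_0$ of $\beta$ start at $P^-$. Pairs $(\gamma,\lambda)$ without contacts commute, so they cancel in $S^\circ L-LS^\circ$.

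Every pair $(\alpha_0,\beta_0)$ has a contact. Indeed, prolong $\alpha_0$ by a step $E$ at each end. It then starts below level $s$, at a time when $\beta_0$ is still in its run, and it is above $\beta_0$ when the latter ends.

Given a contact $z$ of $\gamma$ and $\lambda$, let $\alpha_0$ follow $\gamma$ up to $z$ and then $\lambda$. Let $\beta_0$ follow $\lambda$ up to $z$ and then $\gamma$. Choosing for $z$ the first contact gives a bijection from pairs $(\gamma,\lambda)$ with a contact onto all pairs $(\alpha_0,\beta_0)$; the inverse exchanges the tails at the first contact again. For this bijection $\lambda\gamma=\alpha_0\beta_0$. Choosing the last contact gives a second bijection. As $\gamma$ leaves the last contact by the lower step, now $\gamma\lambda=Q\alpha_0\beta_0$. Subtracting the two sums gives the relation.
\end{proof}

\subsection{Conjugation by the quantum dilogarithm}

Conjugation by $\Phi_s$ allows short chords to wind, and it records their winding numbers.

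\begin{proposition}\label{conj}
Let $\xi=xt^{-s}$. For every type,
\[
\Phi_s^{-1}S\,\Phi_s=\sum_\gamma\xi^{\omega(\gamma)}\,\gamma ,
\]
where $\gamma$ ranges over the chords of this type all of whose $(s+1)$-runs are short.
\end{proposition}

\begin{proof}
Proposition \ref{exchange} gives $\alpha\beta L=QL\alpha\beta$, and hence
\[
S^\circ L^r-L^rS^\circ=\varepsilon(Q^r-1)L^{r-1}\alpha\beta .
\]
Using (\ref{Phi}) and $\alpha L=L\alpha$, we find
\[
\Phi_s^{-1}\alpha\beta\,\Phi_s=\alpha(1-\xi L)^{-1}\beta,\qquad
\Phi_s^{-1}S^\circ\Phi_s=S^\circ+\varepsilon\,\xi\,\alpha(1-\xi L)^{-1}\beta .
\]
By (\ref{S}), for both values of $\varepsilon$,
\begin{equation}\label{conj-eq}
\Phi_s^{-1}S\,\Phi_s=S^\circ+\sum_{d\ge0}\xi^{\varepsilon+d}\,\alpha L^d\beta .
\end{equation}
A term of $\alpha L^d\beta$ is a chord with winding number $\varepsilon+d$, and its $(s+1)$-runs are short. The same holds for a term of $S^\circ$, with winding number $0$.

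Conversely, let $\gamma$ be a chord whose $(s+1)$-runs are short. If $\gamma$ avoids level $s$, its run is an $(s+1)$-run, so $\gamma$ is a term of $S^\circ$. Otherwise we cut $\gamma$ at its visits to level $s$ and examine the pieces. Below, $\kappa\ge0$ is an integer.
\begin{itemize}
\item A piece between two visits has length $(\kappa+1)\nu$. It begins with $E$, so it contains an $(s+1)$-run of length at least $(\kappa+1)\nu-3$. Since $\nu\ge3$, we get $\kappa=0$, and the piece is a loop.
\item The initial piece is empty if $i=s$. Otherwise it has length $\ell_\alpha+\kappa\nu$, and it contains an $(s+1)$-run that is shorter by at most $2$. By (\ref{cong}), $\ell_\alpha=0$ or $1$ would require $i-s\equiv0$ or $n$ modulo $\nu$, whereas $0<i-s<m$. Thus $\ell_\alpha\ge2$ and $\kappa=0$.
\item The final piece is the exit step alone if $j=s$. Otherwise its run has length $\ell_\beta+\kappa\nu$ with $\ell_\beta\ge1$, and it contains an $(s+1)$-run that is shorter by $1$. Again $\kappa=0$.
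\end{itemize}
So $\gamma$ occurs exactly once in (\ref{conj-eq}).
\end{proof}

\subsection{Proof of proposition \ref{main}}

For $s\ge1$ define
\[
\Pi_s=\sum_{k\ge0}\ \sum_{\pi\in\Sch_k,\ W_s(\pi)=0}x^k\,t^{-\wind(\pi)}\,\pi .
\]
Note that $W_s(\pi)=0$ implies $W_{s'}(\pi)=0$ for all $s'\ge s$. The first item in the last proof, applied at level $0$, shows that $W_1(\pi)=0$ exactly when $\pi$ is a concatenation of basic paths. Hence $\Pi_1=(1-xL_0)^{-1}$. We claim that
\begin{equation}\label{step}
\Phi_s^{-1}\Pi_s\Phi_s=\Pi_{s+1}.
\end{equation}

Write a path with $W_{s+1}(\pi)=0$ as $\pi=u_0\gamma_1u_1\cdots\gamma_gu_g$. Here the $\gamma_i$ are its chords at level $s$, and the words $u_i$ consist of steps that start below level $s$. Call the words $u_i$, together with the types of the $\gamma_i$, the \emph{skeleton} of $\pi$. Inserting any chords of these types into the skeleton gives a Schr\"oder path.

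The size of $\pi$ and the numbers $W_1(\pi),\dots,W_s(\pi)$ depend only on the skeleton and on the lengths of the $\gamma_i$. Lengthening one $\gamma_i$ by $\nu$ raises each of these $s+1$ numbers by one. Therefore
\[
x^kt^{-\wind(\pi)}=C\prod_{i=1}^g(xt^{-s})^{\omega(\gamma_i)},
\]
where the monomial $C$ depends only on the skeleton.

The skeleton contributes $C\,u_0S_1u_1\cdots S_gu_g$ to $\Pi_s$, where $S_i$ is the sum of short chords of the $i$-th type. The words $u_i$ commute with $\Phi_s$, which involves only indices at least $s$. By proposition \ref{conj}, conjugation turns this expression into the contribution of the same skeleton to $\Pi_{s+1}$. This proves (\ref{step}).

By proposition \ref{loops}, $Z(Qx)=\langle(QxL_0;Q)_\infty\rangle=\langle\Phi_0\Pi_1\rangle$. We now apply proposition \ref{trace} and (\ref{step}) alternately:
\begin{equation}\label{chain}
Z(Qx)=\langle\Phi_0\Pi_1\rangle=\langle\Pi_1\Phi_1\rangle=\langle\Phi_1\Pi_2\rangle=\langle\Pi_2\Phi_2\rangle=\dots=\langle\Pi_s\Phi_s\rangle .
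\end{equation}

Fix $k$, take $s>kmn$, and work modulo $x^{k+1}$. Paths of size at most $k$ stay below level $s$. So they all occur in $\Pi_s$, and $\langle\Pi_s\rangle\equiv y(x,a,q,t)$.

For such a path $\pi$ and a product $U$ of loops at level $s$, the word $\zeta(\pi U)$ is $\zeta\pi$ followed by $\zeta U$. The total displacements of these two words are parallel, so $A(\zeta(\pi U))=A(\zeta\pi)+A(\zeta U)$. Hence $\langle\Pi_s\Phi_s\rangle\equiv\langle\Pi_s\rangle\langle\Phi_s\rangle$.

Finally, proposition \ref{trace} with $X=1$ gives $\langle\Phi_s\rangle=\langle\Phi_0\rangle=Z(x)$. Thus $Z(Qx)\equiv y(x,a,q,t)\,Z(x)$ modulo $x^{k+1}$ for every $k$. \qed

\section{Refined counts of generalized Schr\"oder paths}\label{sec-examples}

\subsection{Arbitrary slope}

A basic path has $0\le\bx\le\delta$, where $\delta=\frac12(m-1)(n-1)$. By (\ref{pr}), $Z_r$ is a polynomial in $t$ of degree at most $r\delta$. Hence $y_k$ is a polynomial in $t$ of degree at most $k\delta$. No terms cancel in (\ref{main-eq}), so
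\[
0\le\red(\pi)\le k\delta\qquad\text{for all }\pi\in\Sch_k .
\]
For $m=1$ the reduced area therefore vanishes, and we recover the result of \cite{JTY} for the slope $\frac1n$.

At $a=t=0$ only $\Delta=\Z_{\ge0}$ contributes to (\ref{pr}), and $p_r=Q^{\binom r2}$. It follows that $Z(Qx)-Z(x)=q^{mn}xZ(Q^{mn+1}x)$, which at $q=1$ gives $y=1+xy^{mn+1}$. So the paths in $\Sch_k$ with no diagonal steps and with $\red=0$ are counted by the Fuss--Catalan number $\frac1{mnk+1}\binom{(mn+1)k}{k}$.

\subsection{Slope $\frac23$}\label{ssec-23}

For the trefoil there are two basic paths without diagonal steps, $EENEN$ and $EEENN$, with $\bx=0$ and $\bx=1$. Consider a term of (\ref{pr}) with $j$ copies of the second path. Then $I$ equals $rj$ plus the number of inversions of the arrangement of the two kinds of paths. At the peaks, $l(c)$ takes each value $0,\dots,2r-j-1$ once. With $\rho=Q^{-1}$ we obtain
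\[
\P_r=\sum_{j=0}^r{r\brack j}_\rho\rho^{rj}t^j\,(-b\rho^r;\rho)_{r-j}=\sum_{k=0}^r{r\brack k}_\rho\rho^{rk}t^k\,(-b/t;\rho)_k .
\]
The second form follows by expanding both products with the $q$-binomial theorem. Under (\ref{dict}) it is the trefoil superpolynomial used in \cite{SS}, up to the prefactor $\mathsf a^{2r}\mathsf q^{-2r}$.

Write $[d]_Q=1+Q+\dots+Q^{d-1}$. The first coefficients of $Z(q^2x)/Z(x)$ are
\begin{align*}
y_1&=q^6+a^2(q^5+q^3)+a^4q^2+t\,(q^4+a^2q^3),\\
y_2\big|_{a=0}&=Q^6[7]_Q+t\,Q^5\big([5]_Q+[6]_Q\big)+t^2Q^4[5]_Q .
\end{align*}
At $t=1$ they agree with the coefficients listed in \cite{SS}. The $23$ paths of size $2$ without diagonal steps split by reduced area as $7+11+5$. The seven paths with $\red=0$ are shown below, and they give the term $Q^6[7]_Q$.
\begin{center}
\begin{tabular}{c|c|c}
\hline\hline
$\pi$ & $\bx(\pi)=\wind(\pi)$ & $\area(\zeta\pi)$\\
\hline
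$EENENEENEN$ & 0 & 12\\
$EENEENENEN$ & 1 & 11\\
$EENEENEENN$ & 2 & 10\\
$EEENENENEN$ & 2 & 9\\
$EENEEENENN$ & 3 & 8\\
$EEENEENNEN$ & 3 & 7\\
$EEEENENNEN$ & 4 & 6\\
\hline\hline
\end{tabular}
\end{center}

\end{document}
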